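\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{frontmatter}
\title{The Small Mass Limit of Langevin Dynamics with Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Langevin systems with state-dependent mass, drag and noise, confined by hard walls or by hard-core exclusion. As the mass, $\eps$, goes to zero, we obtain an equation with a noise-induced drift and oblique reflection. It is the same for all frictionless collision laws that do not create energy. If the drag is symmetric or the wall is smooth, we prove convergence of paths in every $L^m$-norm. Under a rank condition on the constraints we obtain the optimal rate, $\sqrt{\eps\log(1/\eps)}$. In particular, we derive Brownian hard spheres with hydrodynamic interactions from inertial dynamics. In the presence of both a magnetic field and a corner, we show that convergence can hold in law and fail in probability.
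\end{abstract}

\begin{keyword}
small mass limit, hard spheres, oblique reflection, noise-induced drift\\
\MSC[2020] 60H10 \sep 60J60 \sep 82C31
\end{keyword}
\end{frontmatter}

\section{Introduction}
A particle of mass $\eps$ which moves on a half-line in a viscous medium, and bounces at the origin, obeys the stochastic differential equation (SDE)
\begin{align}
dq_t=\eps^{-1}p_tdt,\qquad dp_t=-\eps^{-1}\gamma p_tdt+\sigma dW_t+dk_t,\qquad q_t\geq0.
\end{align}
Here $\gamma$ is the drag, $W_t$ is a Wiener process, and $k_t$ is the momentum received from the wall. Without the wall, the limit $\eps\to0^+$ is the Smoluchowski--Kramers approximation; see \cite{Nelson} for its history.

When the drag depends on the position, the limit contains a {\em noise-induced drift}. Hottovy, McDaniel, Volpe and Wehr \cite{HMVW} expressed it through a Lyapunov equation. Birrell and Wehr \cite{BW} combined this device with kinetic energy bounds and obtained convergence rates for a large class of Hamiltonian systems. See \cite{Blassel} for a recent approach by hypocoercivity, and \cite{HHV} for domains whose boundary the limiting process never reaches. These results do not cover collisions.

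Much less is known when collisions occur. Spiliopoulos \cite{Spil} treated elastic reflection in a half-space with constant scalar drag. Cesbron and Hutridurga \cite{CH} proved convergence of densities in smooth domains, also with constant drag; see \cite[Remark 15]{DFZ} for a recent discussion. The work closest to ours is that of Costantini \cite{Cost}, continued with Kurtz in \cite{CK}. She proved convergence in law for specularly reflected velocity-jump processes in piecewise smooth domains. The idea of representing the position as the solution of a Skorokhod problem, and the observation that the reflection in this problem is generally oblique, appear there.

To our knowledge, it has remained open whether the pathwise small mass theory survives collisions in general geometries, at what rate, and how the answer depends on the collision law. The basic example is a colloidal suspension of hard spheres. Its configuration space is neither smooth nor convex, and its drag is a state-dependent matrix. Its usual overdamped description combines the drift of Ermak and McCammon \cite{EM} with a reflection term, as in the model of Saisho and Tanaka \cite{ST}. In this paper we answer these questions for frictionless collisions, starting from the method of \cite{BW}.

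\subsection{Dissipative System with Noise and Collisions}
Let $D\subset\R^n$ be the closed set of allowed configurations. The inward normal cone at $q\in D$ is the convex cone
\begin{align}\label{cone}
\N(q)\equiv\{\nu:\text{for some }C,\ \nu\cdot(y-q)\geq-C|y-q|^2\text{ for all }y\in D\}.
\end{align}
Let $k_t$ be a right-continuous path with $k_0=0$ and finite total variation $L_t$. We write $dk_t\in\N(q_t)$ if $dk_t=\nu_tdL_t$ with $\nu_t\in\N(q_t)$ for $dL$-almost every $t$.

Fix $T>0$. For the kinetic energy $K=p\cdot A(q)p/2\eps$, the equations of motion on $[0,T]$ are
\begin{align}
dq^\eps_t&=\eps^{-1}Ap^\eps_t\,dt,\label{sde_q}\\
dp^\eps_t&=\Big(-\frac1\eps\gamma Ap^\eps_t-\frac1{2\eps}\nabla_q(p^\eps_t\cdot Ap^\eps_t)+F\Big)dt+\sigma dW_t+dk^\eps_t,\label{sde_p}
\end{align}
with all coefficients evaluated at $q^\eps_t$. The matrix $\gamma$ need not be symmetric: its antisymmetric part represents a magnetic field. The matrix $\sigma$ may be rectangular and degenerate.

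A {\em solution} is an adapted c\`adl\`ag triple $(q^\eps,p^\eps,k^\eps)$, on a filtered probability space satisfying the usual conditions, which obeys these equations and
\begin{align}\label{law}
q^\eps_t\in D,\qquad dk^\eps_t\in\N(q^\eps_t),\qquad A\bar p^\eps_t\cdot dk^\eps_t\leq0,\qquad\text{where }\bar p^\eps_t\equiv\tfrac12(p^\eps_t+p^\eps_{t-}).
\end{align}
The second condition says that contacts are frictionless, and the third that they do no positive work. Formulations of this kind are standard in nonsmooth mechanics \cite{Schatzman,Moreau}.

The conditions allow specular reflection, any restitution coefficient in $[0,1]$ (possibly random), sliding along the boundary, multiple contacts, and accumulation of collisions. They do not determine the motion uniquely. Our estimates hold for {\em every} solution, with constants that do not depend on which one is chosen. Existence of solutions is proved in \ref{app:exist}.

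\subsection{Summary of the Main Results}
The limiting equation is
\begin{align}\label{limit}
dq_t=b(q_t)dt+\tilde\sigma(q_t)dW_t+\mu(q_t)dk_t,\qquad q_t\in D,\qquad dk_t\in\N(q_t),
\end{align}
for a continuous adapted pair $(q,k)$. With repeated indices summed, its coefficients are as follows:
\begin{enumerate}
\item $\mu\equiv\gamma^{-1}$, $\tilde\sigma\equiv\mu\sigma$ and $b\equiv\mu F+S$.
\item $S^i\equiv\big(A^{rl}\partial_r\mu^{ij}-\frac12\mu^{ir}\partial_rA^{jl}\big)J_{jl}$ is the noise-induced drift found in \cite{BW}.
\item $J$ solves the Lyapunov equation $\gamma AJ+JA\gamma^T=\Sigma$, where $\Sigma\equiv\sigma\sigma^T$.
\end{enumerate}
The collision law does not appear in \req{limit}.

Our standing hypotheses are Assumptions \ref{a1} and \ref{a2} below. They require regular coefficients, coercive drag, and a compact set $D$ of positive reach whose normal cones contain no lines. Set
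\begin{align}
\delta_\eps\equiv\sqrt{\eps\log(1/\eps)},\qquad \mathcal E^\eps_t\equiv\sup_{s\leq t}\big(|q^\eps_s-q_s|+|k^\eps_s-k_s|\big),
\end{align}
where both systems are driven by the same Wiener process. Let $\|\cdot\|_m$ denote the $L^m$-norm of a random variable, $1\leq m<\infty$. We prove the following.
\begin{enumerate}
\item The laws of $(q^\eps,k^\eps)$ are tight as $\eps\to0^+$, and all limit points solve \req{limit} (Theorem \ref{thm_law}).
\item If $\gamma$ is symmetric or $\partial D$ is smooth, then \req{limit} has a unique strong solution and $\|\mathcal E^\eps_T\|_m=O(\delta_\eps^{1/2})$ (Theorem \ref{thm_Lp}).
\item If, in addition, $D$ is given by constraints satisfying a constant rank condition, then $\|\mathcal E^\eps_T\|_m=O(\delta_\eps)$ (Theorem \ref{thm_sharp}). This rate is optimal (Proposition \ref{lower}).
\item For hard spheres in a heat bath, with almost any diameter and initial configuration, the error has exact order $\delta_\eps$ in probability (Corollary \ref{cor_spheres}).
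\item There is a system in the quadrant, with constant coefficients and specular reflection, for which $q^\eps$ converges in law but no subsequence converges in probability (Theorem \ref{thm_fail}).
\end{enumerate}
Our constants depend on the dimension, and we do not know whether the rate in the second statement can be improved in general. Rough or thermal walls, and drag that diverges at contact, are not covered.

\subsection{Outline of the Proof}
\begin{itemize}
\item In Section \ref{sec:K} we bound the kinetic energy. Collisions enter its balance with a favorable sign, and we find that $\sup_t|p^\eps_t|$ is at most of order $\delta_\eps$.
\item In Section \ref{sec:impulse} we bound the total variation of $k^\eps$, uniformly in $\eps$. This needs a function that increases along all reflection directions. We show by duality that coercivity of the drag always provides one, even at corners.
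\item In Section \ref{sec:limit} we solve \req{sde_p} for the velocity, integrate by parts, and remove the terms quadratic in $p^\eps$ by a Lyapunov equation, as in \cite{BW}. The details of the collisions enter through one error term, which is bounded by the product of the two preceding estimates. Hence no boundary layer analysis is needed.
\item In Section \ref{sec:conv} we prove convergence by a Gronwall argument.
\item In Section \ref{sec:sharp} we obtain the optimal rate. We use a distance that does not increase under reflection as long as it exceeds a multiple of the remainder.
\item In Section \ref{sec:fail} we deduce the counterexample from our limit theorem and a non-uniqueness theorem of Bass and Burdzy.
\end{itemize}

\section{Examples}\label{sec:ex}
The geometric claims in this section are verified in \ref{app:geom}.

\subsection{Hard Spheres with Hydrodynamic Interactions}\label{sec:spheres}
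Let $\mathcal V=\{\psi\geq0\}\subset\R^d$ be compact, with $\psi$ smooth and $\nabla\psi\neq0$ on $\{\psi=0\}$. The configurations of $N$ spheres of diameter $\ell$ with centers in $\mathcal V$ form the set
\begin{align}\label{spheres}
D=\{(x_1,\dots,x_N):\ \psi(x_i)\geq0,\ |x_i-x_j|^2-\ell^2\geq0\text{ for }i<j\}.
\end{align}
We suppose that it is nonempty. It satisfies Assumption \ref{a2} for almost every $\ell$, with no restriction on the density.

Let $A$ be constant and let $\gamma(q)$ be a symmetric resistance matrix. Take $F=-\nabla U$ with $U$ smooth, and impose the fluctuation-dissipation relation $\Sigma=2\beta^{-1}\gamma$. Then $J=\beta^{-1}A^{-1}$, and \req{limit} becomes
\begin{align}\label{BD}
dq^i_t=\big(-\mu^{ij}\partial_jU+\beta^{-1}\partial_j\mu^{ij}\big)dt+(\tilde\sigma dW_t)^i+(\mu\,dk_t)^i.
\end{align}
Thus elastic and inelastic spheres have the same limit. A contact force between two spheres moves all the others through the mobility, $\mu$. Since $k^\eps\to k$, the boundary term is the limit of the momentum actually exchanged in collisions.

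\subsection{Charged Particle in a Smooth Vessel}
Let $D$ be compact with smooth boundary and inward normal $\mathbf n$. Theorem \ref{thm_sharp} gives the rate $\delta_\eps$ for any coercive $\gamma$. For example, take
\begin{align}
A=I,\qquad\gamma=\begin{pmatrix}\gamma_0&-B\\B&\gamma_0\end{pmatrix}.
\end{align}
Each impulse is normal to the wall, but the limit is reflected along $\mu\mathbf n$. This direction makes the Hall angle, $\arctan(|B|/\gamma_0)$, with $\mathbf n$.

\subsection{Convex Constraints}
Every compact convex set with nonempty interior satisfies Assumption \ref{a2}. For symmetric drag, Theorem \ref{thm_Lp} therefore applies with no smoothness of the boundary. For polytopes, Theorem \ref{thm_sharp} gives the rate $\delta_\eps$.

\section{Kinetic Energy and Momentum Bounds}\label{sec:K}
In Sections \ref{sec:K}--\ref{sec:limit} we drop the superscript $\eps$ and write $v=Ap/\eps$. The positive constants $c$ and $C$ may change from line to line, and do not depend on $\eps$. An inequality between differentials means that their difference is a nonnegative measure.

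\begin{assumption}\label{a1}
The following hold:
\begin{enumerate}
\item $A$ and $\gamma$ are smooth on $\R^n$, and bounded together with their first two derivatives. $F$ and $\sigma$ are bounded and Lipschitz.
\item $A$ is symmetric. For some $\lambda>0$ and all $\xi$, we have $\xi\cdot A\xi\geq\lambda|\xi|^2$ and $\xi\cdot\gamma\xi\geq\lambda|\xi|^2$.
\item The initial conditions are deterministic, and $|q^\eps_0-q_0|+|p^\eps_0|\leq C\sqrt\eps$, where $q_0\in D$ is the initial condition for \req{limit}.
\end{enumerate}
\end{assumption}

Let $B(q)$ be a $C^1$ family of symmetric bilinear maps, and let $\sigma_j$ be the columns of $\sigma$. It\^o's formula gives
\begin{align}\label{product}
d(B[p,p])=\Big(v^l\partial_lB[p,p]+\sum_jB[\sigma_j,\sigma_j]\Big)dt+2B[p,dp-dk]+2B[\bar p,dk].
\end{align}
The last term accounts for jumps exactly, since $B[p_t,p_t]-B[p_{t-},p_{t-}]=2B[\bar p_t,\Delta k_t]$. For $B=A/2\eps$ the derivatives of $A$ cancel, and we obtain
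\begin{align}\label{energy}
dK=\Big(-v\cdot\gamma v+v\cdot F+\frac1{2\eps}\operatorname{tr}(A\Sigma)\Big)dt+v\cdot\sigma dW+\frac1\eps A\bar p\cdot dk.
\end{align}

\begin{proposition}\label{prop_K}
Under Assumption \ref{a1} there is a $\theta>0$ such that, for $\eps\leq1/2$ and $x>0$,
\begin{align}\label{K_tail}
\sup_{t\leq T}E[e^{\theta K_t}]\leq C,\qquad P\Big(\sup_{t\leq T}K_t>x\Big)\leq C\eps^{-1}e^{-\theta x}.
\end{align}
For every $m\geq1$ and $a>0$ we have, as $\eps\to0^+$,
\begin{align}
&\sup_{t\leq T}\|p_t\|_m=O(\sqrt\eps),\qquad\Big\|\sup_{t\leq T}|p_t|\Big\|_m=O(\delta_\eps),\label{p_bound}\\
&E\Big[\exp\Big(a\int_0^TK_tdt\Big)\Big]=O(1).\label{K_int}
\end{align}
\end{proposition}
\begin{proof}
We have $cK/\eps\leq|v|^2\leq CK/\eps$ and $K_0\leq C$. Set $M_t=\int_0^tv\cdot\sigma dW$. By \req{law} and \req{energy},
\begin{align}\label{K_ineq}
dK\leq\eps^{-1}(C-cK)dt+dM,\qquad d[M]\leq C\eps^{-1}Kdt.
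\end{align}
Let $Z=e^{\theta K}$. Its jumps are negative, so for small $\theta$,
\begin{align}
dZ\leq\eps^{-1}\theta Z(C-cK/2)dt+\theta Z_-dM\leq\eps^{-1}(C'-Z)dt+\theta Z_-dM.
\end{align}
Therefore $e^{t/\eps}(Z_t-C')$ and $Z_t+C'(T-t)/\eps$ are local supermartingales. They are bounded below on $[0,T]$, hence are supermartingales. Taking the expectation of the first, and applying the maximal inequality to the second, gives \req{K_tail}. Since $|p|^2\leq C\eps K$, \req{p_bound} follows.

Next, integrate \req{K_ineq} and use $K_T\geq0$ to get $c\int_0^TKdt\leq C+\eps M_T$. Given $a'>0$, for all sufficiently small $\eps$ this implies
\begin{align}
a'\eps M_T-\tfrac12(a'\eps)^2[M]_T\geq\tfrac12a'c\int_0^TKdt-a'C.
\end{align}
The exponential of the left side has expectation at most one. Choosing $a'=2a/c$ proves \req{K_int}.
\end{proof}

\section{Impulse Bounds}\label{sec:impulse}
We now bring in the geometry of the constraints.
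\begin{assumption}\label{a2}
$D$ is compact and has positive reach: for some $r_0>0$, every $x$ at distance less than $r_0$ from $D$ has a unique nearest point $\pi(x)\in D$. None of the cones $\N(q)$, $q\in D$, contains a line.
\end{assumption}
By \cite[Theorem 4.8]{Federer}, $\pi$ is Lipschitz near $D$, the gradient of $\frac12\operatorname{dist}(x,D)^2$ there is $x-\pi(x)$, and
\begin{align}\label{prox}
\nu\cdot(y-q)\geq-\frac{|\nu|}{2r_0}|y-q|^2\qquad\text{for all }q,y\in D,\ \nu\in\N(q).
\end{align}
Comparing with \req{cone}, we see that the graph of $\N$ is closed.

\subsection{A Test Function for the Reflection}
The following observation says that contact forces cannot by themselves move a system against the drag.
\begin{lemma}\label{no_slide}
Suppose Assumption \ref{a1} holds. Let $x_t$ be an absolutely continuous curve in $D$ such that $\dot x_t=\mu(x_t)\nu_t$ and $\nu_t\in\N(x_t)$ for almost every $t$. Then $\nu_t=0$ for almost every $t$.
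\end{lemma}
\begin{proof}
At a point of differentiability, $\nu_t\cdot(x_{t+h}-x_t)\geq-O(h^2)$ for both signs of $h$. Hence $0=\nu_t\cdot\dot x_t=\gamma\dot x_t\cdot\dot x_t\geq\lambda|\dot x_t|^2$.
\end{proof}

A function of the following kind is often postulated in the theory of reflected diffusions; see \cite{LS}. We construct one by a separation argument of the type Sullivan used for cone fields \cite{Sullivan}.

\begin{lemma}\label{Phi}
Under Assumptions \ref{a1} and \ref{a2} there exists $\Phi\in C_c^\infty(\R^n)$ such that the vector field $\zeta\equiv\mu^T\nabla\Phi$ satisfies
\begin{align}\label{zeta}
\zeta(q)\cdot\nu\geq|\nu|\qquad\text{for all }q\in D,\ \nu\in\N(q).
\end{align}
\end{lemma}
\begin{proof}
The set $\mathcal S=\{(q,\nu):q\in D,\ \nu\in\N(q),\ |\nu|=1\}$ is compact. The functions $\nabla\Phi(q)\cdot\mu(q)\nu$, with $\Phi\in C_c^\infty$, form a linear subspace of $C(\mathcal S)$. By scaling, it is enough to show that one of them is strictly positive.

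Suppose that none is. The Hahn--Banach and Riesz theorems then give a probability measure on $\mathcal S$ which annihilates the subspace. Let $\varrho$ be its $q$-marginal and $\bar\nu(q)$ the conditional mean of $\nu$. A closed convex cone that contains no line admits a linear functional which is strictly positive on its nonzero elements. Hence $\bar\nu(q)\in\N(q)\setminus\{0\}$ for $\varrho$-almost every $q$. Moreover, $\operatorname{div}(\mu\bar\nu\varrho)=0$ in the sense of distributions.

We now use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a weakly continuous family of probability measures, solving the continuity equation with a bounded Borel vector field, is the family of time marginals of a probability measure on absolutely continuous integral curves of that field.

Apply it to the constant family $\varrho$ on $[0,1]$. By Fubini's theorem there is a curve with $x_t\in D$, $\dot x_t=\mu(x_t)\bar\nu(x_t)$ and $\bar\nu(x_t)\in\N(x_t)\setminus\{0\}$ for almost every $t$. By continuity it lies in $D$ for all $t$. This contradicts Lemma \ref{no_slide}.
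\end{proof}

\subsection{Total Variation of the Impulse}
\begin{proposition}\label{prop_L}
Under Assumptions \ref{a1} and \ref{a2}, the total variation of $k$ satisfies $E[e^{aL_T}]=O(1)$ as $\eps\to0^+$, for every $a>0$.
\end{proposition}
\begin{proof}
Pair \req{sde_p} with $\zeta(q_t)$. The singular drag term becomes an exact differential, $\zeta\cdot\gamma v\,dt=d\Phi(q_t)$. Integrating $\zeta\cdot dp$ by parts and using $|p||v|+|p|^2/\eps\leq CK$, we find
\begin{align}\label{L_ineq}
L_T\leq\int_0^T\zeta\cdot dk\leq\big[\zeta\cdot p+\Phi\big]_0^T+C\int_0^T(1+K)dt-\int_0^T\zeta\cdot\sigma dW.
\end{align}
The first term on the right is at most $C+C\sqrt\eps K_T$, and the last has a bounded integrand. The claim follows from H\"older's inequality, \req{K_tail} and \req{K_int}.
\end{proof}

\subsection{Oscillation of the Impulse}
For tightness we must also rule out a large transfer of momentum in a short time. Compactness arguments for such estimates go back to \cite{BK}.
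\begin{lemma}\label{osc}
Under Assumptions \ref{a1} and \ref{a2}, for every $a>0$ there is an $\eta>0$ with the following property. Let $x$ be a continuous path in $D$ and let $dk\in\N(x)$, with total variation $L$. If $w\equiv x-\int\mu(x)dk$ has oscillation at most $\eta$ on $[s,t]$, then $L_t-L_s<a$.
\end{lemma}
\begin{proof}
Otherwise there are paths $x^j,k^j$ on intervals $[0,t_j]$, with $k^j_0=0$ and $L^j_{t_j}\geq a$, such that $w^j$ has oscillation $\eta_j\to0$. Since $x^j$ is continuous, $|\Delta k^j|\leq C|\Delta w^j|\leq C\eta_j$.

For $u\in[0,a]$ let $\tau_j(u)=\inf\{t:L^j_t\geq u\}$. Then $u\leq L^j_{\tau_j(u)}\leq u+C\eta_j$. The increments of $x^j\circ\tau_j$ and $k^j\circ\tau_j$ over an interval of length $h$ are at most $C(h+\eta_j)$. Along a subsequence, these functions therefore converge uniformly to Lipschitz curves $x$ and $\kappa$.

On $[\tau_j(u),\tau_j(u+h)]$ the path $x^j$ stays within $Ch+o(1)$ of $x_u$. Integrate the definition of $w^j$, \req{zeta} and \req{prox} over $(\tau_j(u),\tau_j(u+h)]$, and let $j\to\infty$. For all $y\in D$ we get
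\begin{align*}
x_{u+h}-x_u&=\mu(x_u)(\kappa_{u+h}-\kappa_u)+O(h^2),\\
\zeta(x_u)\cdot(\kappa_{u+h}-\kappa_u)&\geq h-O(h^2),\\
(y-x_u)\cdot(\kappa_{u+h}-\kappa_u)&\geq-Ch|y-x_u|^2-O(h^2).
\end{align*}
Hence $\dot x=\mu(x)\dot\kappa$ and $\dot\kappa\in\N(x)\setminus\{0\}$ almost everywhere, contrary to Lemma \ref{no_slide}.
\end{proof}

\section{Derivation of the Limiting Equation}\label{sec:limit}
We follow the computation in \cite{HMVW,BW}, keeping track of the impulses. Multiply \req{sde_p} by $\mu$ and use $\mu\,dp=d(\mu p)-v^l(\partial_l\mu)p\,dt$. This gives
\begin{align}\label{first}
dq=\mu Fdt+\tilde\sigma dW+\mu\,dk-d(\mu p)+\eps^{-1}Q[p,p]dt,
\end{align}
where $Q(q)$ is the symmetric, $\R^n$-valued bilinear map with
\begin{align}
Q[p,p]=(Ap)^l(\partial_l\mu)p-\tfrac12\mu\nabla_q(p\cdot Ap).
\end{align}
The last term of \req{first} is of order one. To average it, we solve the Lyapunov equation
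\begin{align}\label{lyap}
\Theta[\gamma Ap,p']+\Theta[p,\gamma Ap']=Q[p,p'].
\end{align}
Along solutions of $\dot p=-\gamma Ap$ we have $\frac d{ds}(p\cdot Ap)\leq-2\lambda^2p\cdot Ap$. Hence $e^{-s\gamma A}$ decays exponentially, and \req{lyap} has the unique solution
\begin{align}
\Theta[p,p']=\int_0^\infty Q[e^{-s\gamma A}p,e^{-s\gamma A}p']ds.
\end{align}
It is smooth in $q$, because it solves an invertible linear system with smooth coefficients. Since $J=\int_0^\infty e^{-s\gamma A}\Sigma e^{-sA\gamma^T}ds$, we have $\sum_j\Theta[\sigma_j,\sigma_j]=S$.

Using \req{product} with $B=\Theta$, we obtain
\begin{align}\label{second}
\eps^{-1}Q[p,p]dt=Sdt-d(\Theta[p,p])+g_tdt+2\Theta[p,\sigma dW]+2\Theta[\bar p,dk],
\end{align}
where
\begin{align}
g=v^l\partial_l\Theta[p,p]-\eps^{-1}\Theta[p,\nabla_q(p\cdot Ap)]+2\Theta[p,F].
\end{align}

\begin{proposition}\label{prop_R}
Under Assumptions \ref{a1} and \ref{a2},
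\begin{align}\label{rep}
q^\eps_t=q^\eps_0+\int_0^tb(q^\eps_s)ds+\int_0^t\tilde\sigma(q^\eps_s)dW_s+\int_0^t\mu(q^\eps_s)dk^\eps_s+R^\eps_t,
\end{align}
where $\|\sup_{t\leq T}|R^\eps_t|\|_m=O(\delta_\eps)$ for every $m\geq1$.
\end{proposition}
\begin{proof}
By \req{first} and \req{second}, the identity holds with
\begin{align}
R_t=-\big[\mu p+\Theta[p,p]\big]_0^t+\int_0^tg\,ds+2\int_0^t\Theta[p,\sigma dW]+2\int_0^t\Theta[\bar p,dk].
\end{align}
We estimate the supremum of each term in $L^m$. The first is $O(\delta_\eps)$ by \req{p_bound}. Since $|g|\leq C(|p|+|p|^3/\eps)$, the second is $O(\sqrt\eps)$. So is the third, by the Burkholder-Davis-Gundy inequality. The fourth is at most $C\|\sup_t|p_t|\|_{2m}\|L_T\|_{2m}$, which is $O(\delta_\eps)$ by Proposition \ref{prop_L}.
\end{proof}

\section{Convergence Proof}\label{sec:conv}
We now restore the superscript $\eps$, and reserve $(q,k)$ for solutions of \req{limit}.

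\subsection{Convergence in Law}
\begin{theorem}\label{thm_law}
Suppose Assumptions \ref{a1} and \ref{a2} hold. Along any sequence $\eps\to0^+$, the laws of $(q^\eps,k^\eps,W)$ are tight in the Skorokhod topology. Every limit point is the law of a continuous weak solution of \req{limit}.
\end{theorem}
\begin{proof}
The first two integrals in \req{rep} have bounded integrands, so they are tight in $C([0,T])$. Also, $R^\eps\to0$ uniformly in probability. Lemma \ref{osc} therefore gives, for every $a>0$,
\begin{align}
\lim_{h\to0^+}\limsup_{\eps\to0^+}P\Big(\sup_{|t-s|\leq h}|L^\eps_t-L^\eps_s|>a\Big)=0.
\end{align}
It follows that $(q^\eps,k^\eps,L^\eps,W)$ is tight, and that each limit point $(q,k,\tilde L,W)$ is continuous.

Independence of the increments of $W$ from the past of the quadruple passes to the limit. Hence $W$ is a Wiener process for the filtration which the limit generates. The integrals in \req{rep} converge jointly with the quadruple by \cite[Theorem 2.2]{KP}, since the integrators are $t$, $W$, and processes with tight total variation. This gives the SDE in \req{limit}.

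Finally, the inequalities
\begin{align}\label{normal_limit}
|dk|\leq d\tilde L,\qquad(y-q_t)\cdot dk_t\geq-C|y-q_t|^2d\tilde L_t
\end{align}
pass to the limit for all $y$ in a countable dense subset of $D$. Thus the density $dk/d\tilde L$ belongs to $\N(q_t)$ almost everywhere, and so $dk\in\N(q)$.
\end{proof}

\subsection{Convergence of Paths}
Both of our rates will come from the next lemma. For a compact set $D'\subset D$ containing $q_0$, define the stopping time
\begin{align}
\tau(D')\equiv T\wedge\inf\{t:q_t\notin D'\}.
\end{align}

\begin{lemma}\label{conv_lemma}
Suppose Assumptions \ref{a1} and \ref{a2} hold, and let $\alpha\in(0,1]$. Let $V(y,z)$ be positive and smooth for $y$ near $D'$ and $z\neq0$, and homogeneous of degree two in $z$. Suppose there is a $C_0\geq1$ such that
\begin{align}\label{V_cond}
\begin{split}
\nabla_zV(y,z)\cdot\mu(x)\nu&\leq C|z|^2|\nu|\quad\text{for }\nu\in\N(x),\\
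-\nabla_zV(y,z)\cdot\mu(y)\nu&\leq C|z|^2|\nu|\quad\text{for }\nu\in\N(y),
\end{split}
\end{align}
whenever $x\in D$, $y\in D'$, $z=x-y-r\neq0$ and $|z|\geq C_0(|r|^\alpha+|r|)$.

Then any solution of \req{limit} with the same filtration and Wiener process as $q^\eps$ satisfies
\begin{align}
\|\mathcal E^\eps_{\tau(D')}\|_m=O(\delta_\eps^\alpha)\qquad\text{for every }m\geq1.
\end{align}
If $D'=D$, then pathwise uniqueness holds for \req{limit}.
\end{lemma}
\begin{proof}
All processes are stopped at $\tau(D')$. Let $L$ be the total variation of $k$. It\^o's formula for $\Phi(q_t)$ and \req{zeta} give $L_T\leq C-\int_0^T\nabla\Phi\cdot\tilde\sigma dW$. Together with Proposition \ref{prop_L}, this shows that $\Lambda_t\equiv t+L_t+L^\eps_t$ satisfies
\begin{align}\label{Lambda}
E[e^{a\Lambda_T}]=O(1)\qquad\text{for every }a>0.
\end{align}

Define $z_t=q^\eps_t-q_t-R^\eps_t$. By \req{rep},
\begin{align}\label{dz}
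dz=(b(q^\eps)-b(q))dt+(\tilde\sigma(q^\eps)-\tilde\sigma(q))dW+\mu(q^\eps)dk^\eps-\mu(q)dk.
\end{align}
Set $V(y,0)=0$ and
\begin{align}
\rho_t=\sqrt\eps+\sup_{s\leq t}|R^\eps_s|,\qquad\omega_t=C_1(\rho_t^\alpha+\rho_t)^2,\qquad Y_t=(V(q_t,z_t)-\omega_t)_+^3.
\end{align}
Since $V$ is comparable to $|z|^2$, we can choose $C_1$ so that $V(y,z)>\omega_t$ implies $|z|\geq C_0(\rho_t^\alpha+\rho_t)$. We also have $|z_t|^6\leq C(Y_t+\omega_t^3)$.

The function $(V(y,z)-\omega)_+^3$ is $C^2$ for $\omega>0$, so It\^o's formula applies to $Y$. Its terms are as follows.
\begin{enumerate}
\item The process $\omega$ is nondecreasing, so its contribution is nonpositive.
\item Where $Y>0$ we have $|q^\eps-q|\leq2|z|$. The functions $b$ and $\tilde\sigma$ are Lipschitz on $D$. By homogeneity, the coefficients of $dt$ and $dW$ are therefore $O(|z|^6)$. So is the coefficient of $dL$ that comes from $\nabla_yV$.
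\item The continuous parts of the last two terms of \req{dz} contribute at most $C|z|^6d\Lambda$, by \req{V_cond} with $r=R^\eps_t$.
\item At a jump, first raise $\omega_{t-}$ to $\omega_t$. Then move $z$ along the segment from $z_{t-}$ to $z_t=z_{t-}+\mu(q^\eps_t)\Delta k^\eps_t$. Every point of this segment has the form $q^\eps_t-q_t-r$ with $|r|\leq\rho_t$. Hence \req{V_cond} applies wherever $V>\omega_t$, and $\Delta Y_t\leq C(|z_{t-}|^6+\rho_t^6)\Delta L^\eps_t$.
\end{enumerate}
Altogether,
\begin{align}
dY_t\leq C_2(Y_{t-}+\omega_t^3)d\Lambda_t+H_tdW_t,\qquad|H_t|\leq C(Y_t+\omega_t^3).
\end{align}

Let $\tilde Y=e^{-C_2\Lambda}Y$. The inequality $d(e^{-C_2\Lambda_t})\leq-C_2e^{-C_2\Lambda_t}d\Lambda_t$ holds at jumps as well. It implies
\begin{align}
\tilde Y_t\leq Y_0+\omega_t^3+\int_0^te^{-C_2\Lambda_s}H_sdW_s.
\end{align}
Here $Y_0=O(\eps^3)$, and $\|\omega_T^3\|_m=O(\delta_\eps^{6\alpha})$ by Proposition \ref{prop_R}. For $m\geq2$, the Burkholder-Davis-Gundy and H\"older inequalities give
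\begin{align}
E\Big[\sup_{s\leq t}\tilde Y_s^m\Big]\leq C\delta_\eps^{6\alpha m}+C\int_0^tE\Big[\sup_{u\leq s}\tilde Y_u^m\Big]ds.
\end{align}
The left side is finite because $|z|\leq\operatorname{diam}D+\rho_T$. By Gronwall's inequality it is $O(\delta_\eps^{6\alpha m})$. We remove the weight using \req{Lambda} and the Cauchy-Schwarz inequality. Thus $\sup_t|z_t|$, and hence $\sup_t|q^\eps_t-q_t|$, is $O(\delta_\eps^\alpha)$ in every $L^m$.

By \req{dz}, the same bound holds for $\Xi\equiv\int\mu(q^\eps)dk^\eps-\int\mu(q)dk$. Integration by parts gives
\begin{align}
k^\eps_t-k_t=\int_0^t(\gamma(q^\eps)-\gamma(q))\mu(q^\eps)dk^\eps+\gamma(q_t)\Xi_t-\int_0^t(d\gamma(q_s))\Xi_{s-}.
\end{align}
The differential of $\gamma(q_s)$ has bounded coefficients with respect to $ds$, $dW$ and $dL$. So each term is $O(\delta_\eps^\alpha)$ in the same sense, by \req{Lambda} and the Burkholder-Davis-Gundy inequality.

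For uniqueness, repeat the argument with a second solution of \req{limit} in place of $(q^\eps,k^\eps)$ and with $R^\eps=0$. Then let $\eps\to0^+$.
\end{proof}

To construct $V$ we ask that the reflection be normal in some Riemannian metric. Quadratic distances were used in this way for reflected SDEs in \cite{Tanaka,LS,GRR}.
\begin{assumption}\label{a3}
There is a smooth, symmetric, positive definite matrix $G(q)$, defined near $D$, such that $G(q)\mu(q)\nu=\nu$ for all $q\in D$ and $\nu\in\N(q)$.
\end{assumption}
If $\gamma$ is symmetric we may take $G=\gamma$. If $\partial D$ is smooth, the assumption holds for every $\gamma$ by Lemma \ref{geom3}.

\begin{theorem}\label{thm_Lp}
Under Assumptions \ref{a1}--\ref{a3}, \req{limit} has a unique strong solution. For every family of solutions of Eqs.\,(\ref{sde_q})--(\ref{law}) and every $m\geq1$,
\begin{align}
\|\mathcal E^\eps_T\|_m=O(\delta_\eps^{1/2})\quad\text{as }\eps\to0^+.
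\end{align}
\end{theorem}
\begin{proof}
In Lemma \ref{conv_lemma} take $D'=D$, $V=z\cdot G(y)z$, $\alpha=1/2$ and $C_0=1$. Then $|r|\leq|z|^2$ and $|x-y|\leq2|z|$. For a unit vector $\nu\in\N(x)$, Assumption \ref{a3} and \req{prox} give
\begin{align}
z\cdot G(y)\mu(x)\nu\leq z\cdot\nu+C|z|^2\leq(x-y)\cdot\nu+C|z|^2\leq C|z|^2.
\end{align}
For a unit vector $\nu\in\N(y)$ they give
\begin{align}
-z\cdot G(y)\mu(y)\nu=(y-x)\cdot\nu+r\cdot\nu\leq C|z|^2.
\end{align}
Thus \req{V_cond} holds, and so does pathwise uniqueness. A weak solution exists by Theorem \ref{thm_law} and Proposition \ref{exist}. The Yamada--Watanabe theorem \cite{Kurtz} then provides a strong solution, and Lemma \ref{conv_lemma} gives the rate.
\end{proof}

\section{The Optimal Rate}\label{sec:sharp}
We lost a square root in Theorem \ref{thm_Lp} because an impulse can increase $z\cdot Gz$ at a rate of order $|R^\eps|$, even when $|z|\gg|R^\eps|$. For finitely many constraints this can be avoided.

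\begin{assumption}\label{a4}
$D=\{q:\phi_a(q)\geq0\text{ for all }a\}$ is compact, where the $\phi_a$ are finitely many smooth functions. Call $a$ {\em active} at $q$ if $\phi_a(q)=0$. At each $q\in D$, no convex combination of the active gradients vanishes.
\end{assumption}
By Lemma \ref{geom1}, this implies Assumption \ref{a2}. We say that $q\in D$ is a {\em point of constant rank} if, for each set $I$ of indices active at $q$, the rank of $\{\nabla\phi_a\}_{a\in I}$ is constant in a neighborhood of $q$ in $\R^n$. This holds if the active gradients are linearly independent, and also if the $\phi_a$ are affine.

Define $n_a=G^{-1}\nabla\phi_a$. By Assumption \ref{a3}, $n_a=\mu\nabla\phi_a$ at the points of $D$ where $a$ is active. The next lemma provides a test function of the kind introduced by Dupuis and Ishii \cite{DI91,DI93}. It adapts the nested projections used for polyhedral Skorokhod maps \cite{DI91,KV} to variable normals.

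\begin{lemma}\label{flat}
Suppose Assumptions \ref{a3} and \ref{a4} hold, and let $D'$ be a compact set of points of constant rank. There exist $\vartheta>0$ and a function $V(y,z)$ with the following properties. It is positive and smooth for $y$ near $D'$ and $z\neq0$, and it is even and homogeneous of degree two in $z$. For $y\in D'$ and every $a$,
\begin{align}\label{flat_eq}
\phi_a(y)<\vartheta\ \text{ and }\ z\cdot\nabla\phi_a(y)<\vartheta|z|\quad\Longrightarrow\quad\nabla_zV(y,z)\cdot n_a(y)\leq0.
\end{align}
\end{lemma}
\begin{proof}
These properties are preserved by a finite partition of unity in $y$. It is therefore enough to work in a small ball about a point $y_0\in D'$. Let $I_0$ be the set of indices active at $y_0$. For $a\notin I_0$, \req{flat_eq} is vacuous once the ball and $\vartheta$ are small.

Write $\langle\cdot,\cdot\rangle$ and $|\cdot|_G$ for the inner product and norm defined by $G(y)$, so that $\langle z,n_a\rangle=z\cdot\nabla\phi_a$. For $I\subset I_0$, let $\operatorname{rk}I$ be the rank of $\{n_a\}_{a\in I}$. Let $P_I(y)$ be the $G$-orthogonal projection onto the orthogonal complement of these vectors.

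By constancy of the ranks, $P_I$ is smooth. Moreover, there is a $\kappa>0$ such that, for each $I$ and each $a\in I_0$, one of the following holds throughout the ball:
\begin{align}\label{alt}
P_In_a=0,\qquad\text{or}\qquad|P_In_a|_G\geq\kappa|n_a|_G.
\end{align}

Choose $1=c_0<c_1<\dots<c_n=2$ and $\eta>0$ such that
\begin{align}\label{weights}
\kappa^2\big(1-(1+\eta)c_j/c_{j+1}\big)>4\big((1+\eta)c_j-1\big),\qquad0\leq j<n.
\end{align}
To do so, first set $\eta=0$ and pick $c_{n-1},\dots,c_1$ successively, each close enough to one. Then take $\eta$ small.

Let $s_I$, $I\subset I_0$, be independent random variables with a smooth density supported in $[1,1+\eta]$. Define the regularized maximum
\begin{align}
V(y,z)=E\Big[\max_{I\subset I_0}s_It_I\Big],\qquad t_I\equiv c_{\operatorname{rk}I}|P_Iz|_G^2.
\end{align}
As a function of the $t_I$, it is nondecreasing and homogeneous of degree one. It is locally independent of any $t_I$ with $(1+\eta)t_I<\max_{I'}t_{I'}$. For $z\neq0$ the remaining variables are positive, since $t_\emptyset=|z|_G^2$. The substitution $u_I=s_It_I$ shows that the dependence on them is smooth.

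It remains to prove \req{flat_eq}. We have $\nabla_zt_I\cdot n_a=2c_{\operatorname{rk}I}\langle P_Iz,n_a\rangle$. So if $\nabla_zV\cdot n_a>0$, there is an $I$ with
\begin{align}
(1+\eta)t_I\geq\max_{I'}t_{I'},\qquad\langle P_Iz,n_a\rangle>0.
\end{align}
The second alternative in \req{alt} must hold for this $I$. Let $j=\operatorname{rk}I$, so that $I'=I\cup\{a\}$ has rank $j+1$. Comparison of $t_I$ with $t_\emptyset$ gives $|P_Iz|_G\geq c|z|$ and
\begin{align}
\langle z-P_Iz,n_a\rangle^2\leq\big((1+\eta)c_j-1\big)|P_Iz|_G^2|n_a|_G^2.
\end{align}
Comparison with $t_{I'}$ gives
\begin{align}
\langle P_Iz,n_a\rangle^2&=|P_In_a|_G^2\big(|P_Iz|_G^2-|P_{I'}z|_G^2\big)\\
&\geq\kappa^2\big(1-(1+\eta)c_j/c_{j+1}\big)|P_Iz|_G^2|n_a|_G^2.\notag
\end{align}
By \req{weights}, $\langle z,n_a\rangle\geq\frac12\langle P_Iz,n_a\rangle\geq\vartheta|z|$ for a suitable $\vartheta>0$. This proves \req{flat_eq}.
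\end{proof}

\begin{theorem}\label{thm_sharp}
Suppose Assumptions \ref{a1}, \ref{a3} and \ref{a4} hold. Let $D'\ni q_0$ be a compact set of points of constant rank. For every family of solutions of Eqs.\,(\ref{sde_q})--(\ref{law}) and every $m\geq1$,
\begin{align}
\|\mathcal E^\eps_{\tau(D')}\|_m=O(\delta_\eps)\quad\text{as }\eps\to0^+.
\end{align}
In particular, if every point of $D$ has constant rank, then $\|\mathcal E^\eps_T\|_m=O(\delta_\eps)$.
\end{theorem}
\begin{proof}
We verify \req{V_cond} with $\alpha=1$ for the function of Lemma \ref{flat}. By Lemma \ref{geom1} it suffices to take for $\nu$ an active gradient. Since $|\nabla_zV|\leq C|z|$, the inequalities are automatic when $|z|$ exceeds a fixed constant. We may therefore assume that $|z|$ is small and $C_0$ is large. Note that $|x-y|\leq2|z|$.

If $a$ is active at $x$, then $\phi_a(y)\leq C|z|<\vartheta$, and
\begin{align}
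z\cdot\nabla\phi_a(y)\leq\phi_a(x)-\phi_a(y)+C|z|^2+C|r|<\vartheta|z|.
\end{align}
By \req{flat_eq}, $\nabla_zV\cdot n_a(x)\leq\nabla_zV\cdot(n_a(x)-n_a(y))\leq C|z|^2$.

If $a$ is active at $y$, the same expansion gives $-z\cdot\nabla\phi_a(y)<\vartheta|z|$. Apply \req{flat_eq} to $-z$. Since $V$ is even, we get $-\nabla_zV(y,z)\cdot n_a(y)\leq0$. Lemma \ref{conv_lemma} now gives the result.
\end{proof}

The logarithm in $\delta_\eps$ cannot be removed, because the limiting path is rougher than the inertial one.
\begin{proposition}\label{lower}
Suppose Assumptions \ref{a1}--\ref{a3} hold, $q_0$ is an interior point of $D$, and $\sigma(q_0)\neq0$. Then, for some $c>0$,
\begin{align}
\lim_{\eps\to0^+}P\Big(\sup_{t\leq T}|q^\eps_t-q_t|\geq c\,\delta_\eps\Big)=1.
\end{align}
\end{proposition}
\begin{proof}
By \req{K_tail}, with probability tending to one, $q^\eps$ has Lipschitz constant at most $C\delta_\eps/\eps$.

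Up to a positive stopping time, $k$ vanishes and the quadratic variation of some coordinate of $q$ grows at a rate at least $c_1>0$. The martingale part of this coordinate is a time-changed Wiener process. L\'evy's modulus of continuity therefore gives, almost surely for all small $h$,
\begin{align}
\sup_{|t-s|\leq h}|q_t-q_s|\geq\sqrt{c_1h\log(1/h)}.
\end{align}
Take $h=a\eps$ with $a<1$. With probability tending to one, $2\sup_t|q^\eps_t-q_t|\geq(\sqrt{c_1a}-Ca)\delta_\eps$. The coefficient is positive for small $a$.
\end{proof}

For hard spheres we need not verify the rank condition at multiple contacts, since \req{BD} does not visit them.
\begin{corollary}\label{cor_spheres}
Consider the hard spheres of Section \ref{sec:spheres} under Assumption \ref{a1}. For almost every $\ell$ and every $q_0\in D$, Theorem \ref{thm_Lp} holds with the limit \req{BD}. For such $\ell$ and almost every $q_0\in D$, there is a $c>0$ such that
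\begin{align}
\lim_{M\to\infty}\liminf_{\eps\to0^+}P\big(c\,\delta_\eps\leq\mathcal E^\eps_T\leq M\delta_\eps\big)=1.
\end{align}
\end{corollary}
\begin{proof}
Assumption \ref{a4} holds for almost every $\ell$ by Lemma \ref{geom2}, and Assumption \ref{a3} holds with $G=\gamma$. This gives the first claim.

Near each boundary point, all active $\phi_a$ increase in a common direction. Hence $D$ is the closure of a bounded Lipschitz open set, $D^\circ$. We use two standard facts about the diffusion associated with the Dirichlet form
\begin{align}
\beta^{-1}\int_D\nabla f\cdot\mu\nabla f\,e^{-\beta U}dq,\qquad f\in H^1(D^\circ),
\end{align}
on $L^2(e^{-\beta U}dq)$. Both hold for almost every starting point. First, the diffusion has a Skorokhod decomposition with conormal reflection, that is, it solves \req{BD} weakly \cite{Chen}. Second, it never visits a given set of zero capacity \cite[Theorem 4.2.1]{FOT}. By uniqueness, this diffusion has the law of $q$.

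Any two distinct active gradients in \req{spheres} are linearly independent, since they involve different sets of particles. Hence the compact set $Z$ of configurations with at least two contacts lies in finitely many submanifolds of codimension two. It has zero $H^1$-capacity, and so $q$ avoids it.

The compact sets $D_j=\{q\in D:\operatorname{dist}(q,Z)\geq1/j\}$ consist of points of constant rank, and $P(\tau(D_j)=T)\to1$ as $j\to\infty$. The upper bound follows from Theorem \ref{thm_sharp} and Markov's inequality. The lower bound is Proposition \ref{lower}.
\end{proof}

\section{Failure of Convergence in Probability at a Corner}\label{sec:fail}
When a magnetic field and a corner are both present, Assumption \ref{a3} may fail. We show that pathwise convergence may then fail too. Consider
\begin{align}\label{example}
D=[0,\infty)^2,\quad A=I,\quad F=0,\quad\sigma=\gamma=\mu^{-1},\quad\mu=\begin{pmatrix}1&-11\\10&1\end{pmatrix}.
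\end{align}
The symmetric part of $\mu$ is positive definite, and hence so is that of $\gamma$. The limiting equation is
\begin{align}\label{srbm}
q_t=q_0+W_t+\mu k_t\in D,
\end{align}
where each component of $k$ is nondecreasing and grows only when the corresponding component of $q$ vanishes. We use two known results about it.
\begin{enumerate}
\item Taylor and Williams \cite{TW} prove uniqueness of the law of $(q,k)$ when $\mu$ is completely-$\mathcal S$. In two dimensions this means that $\mu$ has a positive diagonal and maps some positive vector to a positive vector. Here $\mu(12,1)^T=(1,121)^T$. Hence the law of $(q,W)$ is unique.
\item Bass and Burdzy \cite{BB} consider the reflection vectors $(-a_1,1)$ on the horizontal axis and $(1,-a_2)$ on the vertical axis. They prove that pathwise uniqueness fails if $a_1>-a_2>0$, $|a_1a_2|>1$ and $\log|a_1a_2|/(a_1+a_2)>\pi/2$. Here $a_1=11$ and $a_2=-10$.
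\end{enumerate}

\begin{theorem}\label{thm_fail}
Consider \req{example} with specular reflection, $q^\eps_0=q_0+\sqrt\eps(1,1)$ and $p^\eps_0=0$. For each $\eps$, the motion is a well-defined adapted functional of $W$, with finitely many collisions on $[0,T]$. As $\eps\to0^+$, $q^\eps$ converges in law to the solution of \req{srbm}. However, there exist $q_0$ and $T$ such that $q^\eps$ does not converge in probability in $C([0,T])$ along any sequence $\eps\to0^+$.
\end{theorem}
\begin{proof}
Construct the motion by solving the linear SDE until a coordinate of $q^\eps$ vanishes, reversing the corresponding momentum, and continuing. This defines an adapted functional of $W$ up to the first grazing collision or accumulation of collisions. We show that neither occurs.

First omit the drag. The two coordinates then evolve separately. Multiply a coordinate and its momentum by a sign that flips at each of its collisions. Up to constant factors, this gives an integrated Wiener process and its derivative. This pair almost surely never reaches $(0,0)$ \cite{McKean}, which excludes both events.

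Restoring the drag amounts to shifting $W$ by $\eps^{-1}\int p^\eps dt$. Without drag, each $|p^\eps_i|$ is the modulus of a Brownian motion, so Novikov's condition holds on sufficiently short intervals. Girsanov's theorem shows that both events are also null for the system with drag.

Next, Proposition \ref{prop_K} makes no assumption on $D$. Since $Q=0$, \req{rep} holds with $R^\eps=-\mu p^\eps$, which tends to zero uniformly in probability.

Lemma \ref{osc} extends from the square $[0,4]^2$ to the quadrant. Indeed, translate each coordinate of $x$ that exceeds $2$ at time $s$ so that it starts at $2$. Until $|x-x_s|$ reaches one, the translated path lies in $[0,3]^2$, and its normal cones in the square are the original ones. On that interval the lemma gives $|x-x_s|\leq\eta+Ca$. This is less than one for small $a$ and $\eta$, so the interval is all of $[s,t]$.

The proof of Theorem \ref{thm_law} used only these facts and \req{prox}, which holds by convexity. By \cite{TW}, $(q^\eps,W)$ therefore converges in law to $(q,W)$.

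By \cite{BB}, we can choose $q_0$ and $T$ so that two solutions of \req{srbm} with the same $W$ differ on $[0,T]$ with positive probability. Suppose that $q^\eps$ converges in probability along some sequence. Its limit has the form $\Psi(W)$ with $\Psi$ measurable. The unique law of $(q,W)$ is then carried by the graph of $\Psi$. Both solutions must equal $\Psi(W)$ almost surely, which is a contradiction.
\end{proof}

\appendix
\renewcommand{\thelemma}{\Alph{section}\arabic{lemma}}
\renewcommand{\theproposition}{\Alph{section}\arabic{proposition}}

\section{Geometric Lemmas}\label{app:geom}
\begin{lemma}\label{geom1}
Under Assumption \ref{a4}, $\N(q)$ consists of the sums $\nu=\sum_a\lambda_a\nabla\phi_a(q)$ over active indices, with $\lambda_a\geq0$. These satisfy $\sum_a\lambda_a\leq C|\nu|$. Moreover, Assumption \ref{a2} holds.
\end{lemma}
\begin{proof}
By compactness, convex combinations of active gradients are bounded away from zero. This gives the bound on $\sum_a\lambda_a$. By Taylor's formula, every such sum satisfies
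\begin{align}\label{prox2}
\nu\cdot(y-q)\geq-C|\nu||y-q|^2\qquad\text{for all }y\in D,
\end{align}
and hence lies in $\N(q)$. Conversely, if $\nu\in\N(q)$, then $q$ minimizes $\nu\cdot y+C|y-q|^2$ over $D$ for some $C$. The Fritz John multiplier rule and Assumption \ref{a4} show that $\nu$ is such a sum. The same assumption shows that $\N(q)$ contains no line.

Finally, let $q\neq q'$ both be nearest points to $x$. Then $q-x\in\N(q)$ and $q'-x\in\N(q')$. Adding the two corresponding instances of \req{prox2} gives $\operatorname{dist}(x,D)\geq1/2C$.
\end{proof}

The next lemma views mechanically balanced configurations as critical points, in the spirit of \cite{BBK}.
\begin{lemma}\label{geom2}
The set in \req{spheres} satisfies Assumption \ref{a4} for almost every $\ell>0$.
\end{lemma}
\begin{proof}
Suppose that a convex combination of active gradients vanishes at $x\in D$. The active wall gradients are linearly independent, so the weights $\lambda_{ij}$ of the pair constraints are not all zero. Normalize these to have sum one, and put $s_{ij}=\sqrt{\lambda_{ij}}$.

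Let $I$ be the set of particles touching the wall. Consider
\begin{align}
f(x,s)=\sum_{i<j}s_{ij}^2|x_i-x_j|^2\quad\text{on the manifold}\quad\{\psi(x_i)=0\text{ for }i\in I\}\times\{|s|=1\}.
\end{align}
At our point, $\nabla_xf$ is a combination of the active wall gradients, $\nabla_sf=2\ell^2s$, and $f=\ell^2$. Thus $\ell^2$ is a critical value of one of finitely many smooth functions, none of which depends on $\ell$. Sard's theorem completes the proof.
\end{proof}

The last lemma is the symmetrization device of \cite{LS}.
\begin{lemma}\label{geom3}
If Assumption \ref{a1} holds and $D$ is the closure of a bounded open set with smooth boundary, then Assumption \ref{a3} holds.
\end{lemma}
\begin{proof}
Extend the unit inward normal $\mathbf n$ smoothly near $\partial D$. Put $u=\mu\mathbf n$, so that $u\cdot\mathbf n>0$. The matrix $uu^T/(u\cdot\mathbf n)+I-\mathbf n\mathbf n^T$ is positive definite and maps $\mathbf n$ to $u$. Take $G$ to be its inverse near $\partial D$, and interpolate with $I$ in the interior.
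\end{proof}

\section{Existence of Solutions}\label{app:exist}
We construct elastic solutions as limits of steep potentials, following the deterministic approach of \cite{Schatzman}.

Under Assumption \ref{a2}, interior points are dense in $D$. To see this, let $q\in D$ and $x=q+h\xi$, with $h>0$ small and $|\xi-\zeta(q)|\leq1/4$. If $x\notin D$, the unit normal $\nu$ along $\pi(x)-x$ satisfies $\nu\cdot\xi\geq1/2$. Hence $\nu\cdot(q-\pi(x))\leq-h/2$, contrary to \req{prox}. So the next result provides solutions satisfying Assumption \ref{a1} for every $q_0\in D$.

\begin{proposition}\label{exist}
Suppose Assumptions \ref{a1} and \ref{a2} hold, and $q^\eps_0$ is an interior point of $D$. Then Eqs.\,(\ref{sde_q})--(\ref{law}) have a weak solution with $A\bar p^\eps\cdot dk^\eps=0$.
\end{proposition}
\begin{proof}
Fix $\eps$, drop it from the notation, and work on $[0,T']$ with $T'>T$. Let $\mathcal U\geq0$ have a bounded Lipschitz gradient, equal $\frac12\operatorname{dist}(\cdot,D)^2$ near $D$, and be bounded away from zero elsewhere. Let $(q^j,p^j)$ solve Eqs.\,(\ref{sde_q})--(\ref{sde_p}) in $\R^{2n}$ with $dk^j=-j\nabla\mathcal U(q^j)dt$.

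The differential of $K^j+j\mathcal U(q^j)$ is the right side of \req{energy} without its last term. By the Burkholder-Davis-Gundy inequality and Gronwall's inequality, there is no explosion and
\begin{align}
\sup_jE\Big[\sup_{t\leq T'}\big(K^j_t+j\mathcal U(q^j_t)\big)\Big]<\infty.
\end{align}
Thus $d_j\equiv\sup_t\operatorname{dist}(q^j_t,D)\to0$ in probability, and $q^j$ and $p^j-k^j$ are tight in $C([0,T'])$.

When $d_j$ is small, $dk^j\in\N(\pi(q^j))$, and hence $\zeta(q^j)\cdot dk^j\geq\frac12dL^j$. The second inequality in \req{L_ineq} then shows that $L^j_{T'}$ is tight. By Helly's theorem, $k^j$ and $L^j$ are tight in $L^2(0,T')$.

Pass to a subsequence and use Skorokhod's representation, so that all these variables, together with the Wiener processes, converge almost surely. Denote the limiting processes by $q,p,k,\tilde L,W$, and choose right-continuous versions. Then $q_t\in D$, and $k$ vanishes near $t=0$ because the initial point is interior. As in Theorem \ref{thm_law}, $W$ is a Wiener process for the augmented filtration of the limit.

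We have $q^j\to q$ uniformly and $p^j\to p$ in $L^2(0,T')$. Hence the time integrals in Eqs.\,(\ref{sde_q}), (\ref{sde_p}) and (\ref{energy}) converge. The stochastic integrals converge in probability in $L^2(0,T')$, since their integrands converge in that space and the Wiener processes converge uniformly \cite[Lemma 2.1]{DGT}. This gives the equations of motion. The measures $dk^j$ and $dL^j$ converge vaguely on $(0,T')$, so \req{normal_limit} holds and $dk\in\N(q)$.

Finally, for large $j$,
\begin{align}
\int_0^{T'}j\mathcal U(q^j_t)dt\leq\tfrac12d_jL^j_{T'}\to0.
\end{align}
Therefore $K$ satisfies the integrated form of \req{energy} without its last term, for almost every $t$. By right continuity it does so for every $t<T'$. Comparison with \req{energy} shows that $A\bar p\cdot dk=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Nelson} E.~Nelson, {\em Dynamical Theories of Brownian Motion}. Princeton University Press, 1967.
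\bibitem{HMVW} S.~Hottovy, A.~McDaniel, G.~Volpe, and J.~Wehr, ``The Smoluchowski-Kramers limit of stochastic differential equations with arbitrary state-dependent friction,'' {\em Comm. Math. Phys.}, vol.~336, 2015.
\bibitem{BW} J.~Birrell and J.~Wehr, ``Homogenization of dissipative, noisy, Hamiltonian dynamics,'' {\em Stochastic Process. Appl.}, vol.~128, 2018.
\bibitem{Blassel} N.~Blassel, ``Overdamped limits for Langevin dynamics with position-dependent coefficients via $L^2$-hypocoercivity,'' arXiv:2602.16924, 2026.
\bibitem{HHV} D.~P. Herzog, S.~Hottovy, and G.~Volpe, ``The small-mass limit for Langevin dynamics with unbounded coefficients and positive friction,'' {\em J. Stat. Phys.}, vol.~163, 2016.
\bibitem{Spil} K.~Spiliopoulos, ``A note on the Smoluchowski-Kramers approximation for the Langevin equation with reflection,'' {\em Stoch. Dyn.}, vol.~7, 2007.
\bibitem{CH} L.~Cesbron and H.~Hutridurga, ``Diffusion limit for Vlasov-Fokker-Planck equation in bounded domains,'' arXiv preprint, 2016.
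\bibitem{DFZ} H.~Du, Q.~Feng, and L.~Zhu, ``Sharp hypocoercive convergence estimates for underdamped Langevin dynamics with specular reflection,'' arXiv:2608.17022, 2026.
\bibitem{Cost} C.~Costantini, ``Diffusion approximation for a class of transport processes with physical reflection boundary conditions,'' {\em Ann. Probab.}, vol.~19, 1991.
\bibitem{CK} C.~Costantini and T.~G. Kurtz, ``Diffusion approximation for transport processes with general reflection boundary conditions,'' {\em Math. Models Methods Appl. Sci.}, vol.~16, 2006.
\bibitem{EM} D.~L. Ermak and J.~A. McCammon, ``Brownian dynamics with hydrodynamic interactions,'' {\em J. Chem. Phys.}, vol.~69, 1978.
\bibitem{ST} Y.~Saisho and H.~Tanaka, ``Stochastic differential equations for mutually reflecting Brownian balls,'' {\em Osaka J. Math.}, vol.~23, 1986.
\bibitem{Schatzman} M.~Schatzman, ``A class of nonlinear differential equations of second order in time,'' {\em Nonlinear Anal.}, vol.~2, 1978.
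\bibitem{Moreau} J.~J. Moreau, ``Unilateral contact and dry friction in finite freedom dynamics,'' in {\em Nonsmooth Mechanics and Applications}, Springer, 1988.
\bibitem{Federer} H.~Federer, ``Curvature measures,'' {\em Trans. Amer. Math. Soc.}, vol.~93, 1959.
\bibitem{LS} P.-L. Lions and A.-S. Sznitman, ``Stochastic differential equations with reflecting boundary conditions,'' {\em Comm. Pure Appl. Math.}, vol.~37, 1984.
\bibitem{Sullivan} D.~Sullivan, ``Cycles for the dynamical study of foliated manifolds and complex manifolds,'' {\em Invent. Math.}, vol.~36, 1976.
\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, {\em Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2nd~ed., 2008.
\bibitem{BK} A.~Bernard and A.~El~Kharroubi, ``R\'egulations d\'eterministes et stochastiques dans le premier orthant de $\R^n$,'' {\em Stochastics Stochastics Rep.}, vol.~34, 1991.
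\bibitem{KP} T.~G. Kurtz and P.~Protter, ``Weak limit theorems for stochastic integrals and stochastic differential equations,'' {\em Ann. Probab.}, vol.~19, 1991.
\bibitem{Tanaka} H.~Tanaka, ``Stochastic differential equations with reflecting boundary condition in convex regions,'' {\em Hiroshima Math. J.}, vol.~9, 1979.
\bibitem{GRR} A.~M. Gassous, A.~R\u{a}\c{s}canu, and E.~Rotenstein, ``Stochastic variational inequalities with oblique subgradients,'' {\em Stochastic Process. Appl.}, vol.~122, 2012.
\bibitem{Kurtz} T.~G. Kurtz, ``Weak and strong solutions of general stochastic models,'' {\em Electron. Commun. Probab.}, vol.~19, 2014.
\bibitem{DI91} P.~Dupuis and H.~Ishii, ``On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications,'' {\em Stochastics Stochastics Rep.}, vol.~35, 1991.
\bibitem{DI93} P.~Dupuis and H.~Ishii, ``SDEs with oblique reflection on nonsmooth domains,'' {\em Ann. Probab.}, vol.~21, 1993.
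\bibitem{KV} P.~Krej\v{c}\'{\i} and A.~Vladimirov, ``Lipschitz continuity of polyhedral Skorokhod maps,'' {\em Z. Anal. Anwendungen}, vol.~20, 2001.
\bibitem{Chen} Z.-Q. Chen, ``On reflecting diffusion processes and Skorokhod decompositions,'' {\em Probab. Theory Related Fields}, vol.~94, 1993.
\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda, {\em Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, 2nd~ed., 2011.
\bibitem{TW} L.~M. Taylor and R.~J. Williams, ``Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant,'' {\em Probab. Theory Related Fields}, vol.~96, 1993.
\bibitem{BB} R.~F. Bass and K.~Burdzy, ``Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection,'' arXiv preprint, 2024.
\bibitem{McKean} H.~P. McKean, ``A winding problem for a resonator driven by a white noise,'' {\em J. Math. Kyoto Univ.}, vol.~2, 1963.
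\bibitem{BBK} Y.~Baryshnikov, P.~Bubenik, and M.~Kahle, ``Min-type Morse theory for configuration spaces of hard spheres,'' {\em Int. Math. Res. Not.}, 2014.
\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz, and R.~Temam, ``Local martingale and pathwise solutions for an abstract fluids model,'' {\em Physica D}, vol.~240, 2011.
\end{thebibliography}

\end{document}
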